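\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}_{\Q}}

\title{Explicit small groups with $A+\xi A=\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu recently proved that, given an irrational $\xi$ and $d\in[0,1)$,
some $F_\sigma$ rational subspace $A$ of $\R$ has Hausdorff dimension
$d$ and satisfies $A+\xi A=\R$. We give a short proof in which the
generators are written down by a formula: cut the binary expansion of
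a real into blocks, and multiply the $n$th block by the $n$th locally
constant function. Changing the block lengths gives Yu's
dimension-preserving extension theorem. We also give a short proof of
Yu's second theorem, that one zero-dimensional lightface $\Delta^0_3$
subspace works for all irrational $\xi$. That subspace is read off from
an explicit closed subset of $\R^3$, and its nonzero elements are
Liouville numbers.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 28A78; Secondary 03E15, 11J83, 28A80.

\section{Introduction}

By a theorem of Erd\H{o}s and Volkmann \cite{EV}, every number in
$[0,1]$ is the Hausdorff dimension of a Borel subgroup of $\R$. Borel
subrings have no intermediate dimensions, as was shown by Edgar and
Miller \cite{EM} and by Bourgain \cite{Bourgain}. A weaker way to bring
multiplication into play is to ask that a group and one of its dilates
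together fill the line. Accordingly, for a subgroup $A\subseteq\R$ one
considers
\[
 A+\xi A=\{a+\xi b:a,b\in A\}
 \qquad\text{and}\qquad
 X_A=\{\xi\in\R:A+\xi A=\R\}.
\]
If $A$ is proper, then $X_A$ contains no rational number, because
$A+\frac mnA\subseteq\frac1nA$.

The study of $X_A$ was begun by Ye, Yu, and Zhao \cite{YYZ}. They found
an $F_\sigma$ group with $\dimH A\leq1/2$ and $X_A$ nonempty and,
assuming the continuum hypothesis, a zero-dimensional group with
$X_A=\R\setminus\Q$. Yu \cite{Yu} improved both results. The purpose of
this paper is to give simpler proofs of Yu's two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{Yu}}]\label{thm:main}
Let $\xi$ be irrational and $0\leq d<1$. Then some $F_\sigma$
$\Q$-vector subspace $A$ of $\R$ satisfies $\dimH A=d$ and
$A+\xi A=\R$.
\end{theorem}

Yu deduces this from a theorem on extending a given $F_\sigma$ group.
We prove Theorem~\ref{thm:main} directly, and recover the extension
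theorem as Theorem~\ref{thm:extension}.

\begin{theorem}[{\cite[Theorem~1.2]{Yu}}]\label{thm:universal}
There is a $\Q$-vector subspace $A$ of $\R$ with $\dimH A=0$ and
$X_A=\R\setminus\Q$ which is a difference of two $F_\sigma$ sets and is
lightface $\Delta^0_3$. It is neither $F_\sigma$ nor $G_\delta$.
\end{theorem}

In \cite{Yu} each theorem is proved by an induction on finite strings.
There is a substage for every list of coefficients, at which the
generators are perturbed, the resulting sums are placed in a small open
set, and the strings are lengthened to keep them there. Our proof of
Theorem~\ref{thm:main} needs no such construction. The generators are
given by the series \eqref{eq:generators}, and any integer combination
of them is a series in which infinitely many terms are exactly zero.
These gaps give the dimension bound. For Theorem~\ref{thm:universal} we
require each summand separately to lie near a lattice. Since a lattice
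is closed under addition, sums then need no attention, and each equation
$x=h+\xi g$ can be solved on its own by nested intervals.

Several ideas are borrowed. From \cite{Yu} we keep the generating pairs
$g$ and $h=x-\xi g$, the cancellation made possible by $a-b\xi\neq0$,
the separation of finitely many parameters by small cells, and the
description of the second group as a difference of two $F_\sigma$ sets.
Cutting an expansion into long blocks is the device by which Erd\H{o}s
\cite{Erdos} wrote every real as a sum of two Liouville numbers. Series
in which digits are multiplied by the terms of a universal list were
used by Sawyer \cite{Sawyer}, Wisewell \cite{Wisewell}, and Fraser
\cite{Fraser} to build Kakeya-type null sets, and \eqref{eq:generators}
is modelled on these. The digit set $C$ that supplies the dimension $d$
is of a standard kind; compare \cite{EV} and \cite[Section~3]{YYZ}.

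Theorem~\ref{thm:main} and the extension theorem are proved in
Section~\ref{sec:formula}, and Theorem~\ref{thm:universal} in
Section~\ref{sec:universal}. The two sections are independent.
Section~\ref{sec:application} applies the second construction to decide
which sets of multipliers a single $F_\sigma$ group can handle.

\medskip
\noindent\textit{Notation.}
In arithmetic expressions, a sequence $\beta\in2^\omega$ stands for the
real $\sum_{i\geq0}\beta(i)2^{-i-1}$; these reals fill $[0,1]$. We write
$|I|$ for the length of an interval and $\#F$ for the size of a finite
set. We use the countable stability of Hausdorff dimension, the mass
distribution principle \cite[Chapter~4]{Falconer}, and the following
Borel--Cantelli bound. If $\mathcal I_1,\mathcal I_2,\ldots$ are finite
families of intervals and $s>0$, then
\begin{equation}\label{eq:cantelli}
 \sum_n\sum_{I\in\mathcal I_n}|I|^s<\infty
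 \quad\Longrightarrow\quad
 \dimH\{y:\mathcal I_n\text{ covers $y$ for infinitely many }n\}\leq s,
\end{equation}
since every tail of the series provides a cover. Note also that the
$\Q$-span of a $\sigma$-compact set is $F_\sigma$, being a countable
union of continuous images of finite powers of that set.

\section{A formula for one multiplier}\label{sec:formula}

\noindent\textit{Idea of the proof.}
We write $\beta=h+\xi g$ block by block, giving $g$ some multiple
$\varphi$ of each block of $\beta$. The block then enters $ag+bh$ with
the factor $(a-b\xi)\varphi+b$, which is zero for a suitable
$\varphi\in\Q(\xi)$. If $\varphi$ runs through all locally constant
functions of $\beta$, this happens simultaneously for any finitely many
$\beta$, each with its own pair $(a,b)$.

\medskip
\noindent\textit{The generators.}
Fix an irrational $\xi$. A locally constant function
$2^\omega\to\Q(\xi)$ depends on finitely many digits, so there are only
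countably many such functions. List them with each repeated infinitely
often. Replace the $n$th entry by $0$ unless it depends only on the
first $n$ digits and has absolute value at most $n$. The resulting list
$\varphi_0,\varphi_1,\ldots$ still contains every locally constant
function infinitely often.

Given integers $0=N_0<N_1<\cdots$, cut $\beta\in2^\omega$ into the blocks
\[
 \beta^{[n]}=\sum_{N_n\leq i<N_{n+1}}\beta(i)2^{-i-1}\in[0,2^{-N_n}],
\]
and define
\begin{equation}\label{eq:generators}
 g_\beta=\sum_{n\geq0}\varphi_n(\beta)\,\beta^{[n]},
 \qquad h_\beta=\beta-\xi g_\beta.
\end{equation}
The series converges uniformly, so the set
$E=\{g_\beta,h_\beta:\beta\in2^\omega\}$ is compact. If a group $A$
contains $E$, then the group $A+\xi A$ contains $[0,1]$, and so equals
$\R$. It remains to see that the group $H$ generated by $E$ is small.

\begin{lemma}\label{lem:gap}
There are sets $F_n\subseteq\R$, depending only on $N_0,\ldots,N_n$,
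with $\#F_n\leq\bigl((2n+1)^2\,2^{N_n}\bigr)^n$, such that every
$y\in H$ satisfies
\[
 \dist(y,F_n)\leq n^2\,2^{-N_{n+1}}\qquad\text{for infinitely many }n.
\]
\end{lemma}

\begin{proof}
Let $F_n$ consist of all sums of $n$ numbers of the form
\[
 \sum_{m<n}\bigl((a-b\xi)\varphi_m(\beta)+b\bigr)\beta^{[m]},
 \qquad \beta\in2^\omega,\quad a,b\in\Z\cap[-n,n].
\]
Such a number is determined by $a$, $b$, and the first $N_n$ digits of
$\beta$, which gives the bound on $\#F_n$.

Write $y=\sum_{i=1}^k(a_ig_{\beta_i}+b_ih_{\beta_i})$ with distinct
$\beta_i\in2^\omega$ and integer pairs $(a_i,b_i)\neq(0,0)$. By
\eqref{eq:generators},
\[
 y=\sum_{m\geq0}y_m,\qquad
 y_m=\sum_{i=1}^k\bigl((a_i-b_i\xi)\varphi_m(\beta_i)+b_i\bigr)
     \beta_i^{[m]}.
\]
As $\xi$ is irrational and the $\beta_i$ are distinct, some locally
constant $\varphi$ has $\varphi(\beta_i)=-b_i/(a_i-b_i\xi)$ for every
$i$. For the infinitely many $n$ with $\varphi_n=\varphi$, we get
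$y_n=0$. When $n$ is large, the earlier terms add up to an element of
$F_n$. The later ones add up to
$O\bigl(\sum_{m>n}m2^{-N_m}\bigr)=O(n2^{-N_{n+1}})$, with constants
independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N_n=(n!)^2$ for $n\geq1$, so that $\#F_n=2^{o(N_{n+1})}$. Call a
position $i$ \emph{free} if it lies in none of the intervals
$[dN_n,N_n)$. Let $C$ be the compact set of reals $\beta$ whose digits
vanish outside the free positions, and put
\[
 A=\spn(C\cup E).
\]
Then $A$ is $F_\sigma$ and $A+\xi A=\R$. (For $d=0$ we have $C=\{0\}$.)

\medskip
\noindent\textit{The upper bound.}
Every point of $C$ is within $2^{-N_{n+1}}$ of a multiple of
$2^{-\lceil dN_{n+1}\rceil}$. So every element of the group $\Gamma$
generated by $C$ is, for all large $n$, within $n2^{-N_{n+1}}$ of
\[
 D_n=2^{-\lceil dN_{n+1}\rceil}\Z\cap[-n,n].
\]
By Lemma~\ref{lem:gap}, every element of $\Gamma+H$ is within
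$2n^22^{-N_{n+1}}$ of $D_n+F_n$ for infinitely many $n$. This set has at
most $2^{(d+o(1))N_{n+1}}$ points, so \eqref{eq:cantelli} applies for
every $s>d$. Hence $A=\bigcup_{m\geq1}\frac1m(\Gamma+H)$ has dimension
at most $d$.

\medskip
\noindent\textit{The lower bound.}
Let $f(m)$ count the free positions below $m$. A position in
$[N_{n-1},N_n)$ is free exactly when it is less than $dN_n$. Thus
$f(N_n)/N_n\geq d-1/n^2$, and between $N_{n-1}$ and $N_n$ the ratio
$f(m)/m$ is least at an endpoint. So $\liminf f(m)/m\geq d$. Choosing
the free digits by fair coin tosses gives a probability measure on $C$
in which intervals of length $2^{-m}$ have mass at most
$3\cdot2^{-f(m)}$. The mass distribution principle yields
$\dimH A\geq\dimH C\geq d$.
\end{proof}

To enlarge a given group, we only change the block lengths.

\begin{theorem}[{\cite[Theorem~2.1]{Yu}}]\label{thm:extension}
Let $\xi$ be irrational. Every $F_\sigma$ subgroup $B$ of $\R$ lies in
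an $F_\sigma$ $\Q$-vector space $A$ with $\dimH A=\dimH B$ and
$A+\xi A=\R$.
\end{theorem}

\begin{proof}
Let $d=\dimH B$, and write $B$ as an increasing union of compact sets
$B_n$. Put $N_1=1$. Once $N_0,\ldots,N_n$ are known, so is the compact
set $B_n+F_n$, which has dimension at most $d$. Cover it by a finite
family $\mathcal I_n$ of open intervals with
$\sum_{I\in\mathcal I_n}|I|^{d+1/n}<2^{-n}$. Take $N_{n+1}>N_n$ so large
that $\mathcal I_n$ also covers every point within $n^22^{-N_{n+1}}$ of
$B_n+F_n$. By Lemma~\ref{lem:gap}, each element of $B+H$ is covered by
infinitely many $\mathcal I_n$, so $\dimH(B+H)=d$ by
\eqref{eq:cantelli}. Now take
$A=\spn(B\cup E)=\bigcup_{m\geq1}\frac1m(B+H)$.
\end{proof}

\section{A closed set for all irrational multipliers}
\label{sec:universal}

Recall that $y$ is a \emph{Liouville number} if for every $r$ there are
integers $m$ and $q\geq2$ with $0<|y-m/q|<q^{-r}$. Liouville numbers are
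irrational and form a set of Hausdorff dimension zero
\cite[Chapter~2]{Oxtoby}. For the lightface classes, see
\cite[Chapter~3]{Moschovakis}.

For $p=(\xi,x,t)\in\R^3$ put
\[
 \xi_p=\xi,\qquad g_p=t,\qquad h_p=x-\xi t,
\]
so that $h_p+\xi g_p=x$. Call a sum
\begin{equation}\label{eq:sum}
 \sum_{i=1}^k(a_ig_{p_i}+b_ih_{p_i})\qquad(k\geq1,\ a_i,b_i\in\Q)
\end{equation}
\emph{admissible} if the points $p_i$ are distinct and
$a_i-b_i\xi_{p_i}\neq0$ for every $i$.

\begin{lemma}\label{lem:closed}
There is a lightface $\Pi^0_1$ set $K\subseteq\R^3$ such that
\begin{enumerate}
\item[(i)] for all $\xi,x\in\R$ there is a $t$ with $(\xi,x,t)\in K$;
\item[(ii)] every admissible sum with $p_1,\ldots,p_k\in K$ is a
Liouville number.
\end{enumerate}
\end{lemma}

\noindent\textit{Idea of the proof.}
At the $n$th scale, each point is asked to place at most one combination
$ag_p+bh_p$ just to the right of a point of a fixed lattice. With only
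one demand per scale, nested intervals give (i). For each admissible sum
there are infinitely many scales at which the combinations in question
are its summands, and this gives (ii).

\begin{proof}
A \emph{pattern} is a finite set of triples $(U,a,b)$, where
$U\subseteq\R^3$ is an open box with rational vertices and $a,b\in\Q$.
It is \emph{$n$-regular} if the boxes of different triples are more than
$1/n$ apart, and each triple satisfies $1/n\leq|a-b\xi_p|\leq n$ for all
$p\in U$. This property is decidable. Fix a computable list in which
every pattern occurs infinitely often. Let $P_n$ be its $n$th entry if
that entry is $n$-regular, and let $P_n$ be empty otherwise. For
$n\geq1$ put
\[
 q_n=10^{n!},\qquad \varepsilon_n=q_n^{-n},\qquad
 T_n=q_n^{-1}\Z+[\varepsilon_n,2\varepsilon_n].
\]
Define $K$ as the set of points $p$ such that, for every $n$,
\begin{equation}\label{eq:condition}
 ag_p+bh_p\in T_n
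 \quad\text{whenever }(U,a,b)\in P_n\text{ and }p\in U.
\end{equation}
The sets $U$ and $\R\setminus T_n$ are uniformly effectively open, so
$K$ is $\Pi^0_1$.

\medskip
\noindent\textit{Proof of (i).}
Fix $\xi$ and $x$. It suffices to find nested closed intervals $J_n$ of
length $\varepsilon_n/n$ such that $(\xi,x,t)$ satisfies the $n$th
condition \eqref{eq:condition} for all $t\in J_n$. Since $T_1=\R$, we
can take $J_1=[0,\varepsilon_1]$. For $n\geq2$, the segment
$\{(\xi,x)\}\times J_{n-1}$ is shorter than $1/n$, so it meets the box
of at most one triple $(U,a,b)\in P_n$. If it meets none, any
subinterval of the right length will do. Otherwise the map
\[
 t\longmapsto ag_p+bh_p=(a-b\xi)t+bx
\]
has slope between $1/n$ and $n$ in absolute value. The image of
$J_{n-1}$ therefore has length at least
\[
 \frac{\varepsilon_{n-1}}{n(n-1)}
 =\frac{q_{n-1}}{n(n-1)\,q_n}\geq\frac2{q_n},
\]
and so contains one of the intervals
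$m/q_n+[\varepsilon_n,2\varepsilon_n]$, $m\in\Z$. The preimage of this
interval has length at least $\varepsilon_n/n$, and we choose $J_n$
inside it.

\medskip
\noindent\textit{Proof of (ii).}
Let $y$ be an admissible sum \eqref{eq:sum} with all $p_i\in K$. If
$U_i\ni p_i$ are small enough rational boxes, the pattern
$\{(U_i,a_i,b_i):1\leq i\leq k\}$ is $n$-regular for all large $n$.
Hence it equals $P_n$ for infinitely many $n$. For these $n$, every
summand of $y$ lies in $T_n$, so
$0<y-m/q_n\leq2kq_n^{-n}$ for some integer $m$. Thus $y$ is a Liouville
number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Put
\[
 A=\spn\{g_p,h_p:p\in K,\ \xi_p\notin\Q\}.
\]
By (i), $A+\xi A=\R$ for every irrational $\xi$. When $\xi_p$ is
irrational, $a-b\xi_p\neq0$ for every nonzero rational pair $(a,b)$. So,
after terms at the same point are collected, every nonzero element of
$A$ is an admissible sum, and hence a Liouville number by (ii). It
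follows that $\dimH A=0$. In particular $A\neq\R$, so
$X_A=\R\setminus\Q$.

\medskip
\noindent\textit{The upper bound on complexity.}
Here we follow \cite[Section~3]{Yu}. Let $S$ be the set of values of
admissible sums with all $p_i\in K$. Let $S'$ be the set of values of
those such sums in which some $\xi_{p_i}$ is rational. Then
\begin{equation}\label{eq:difference}
 A=(S\cup\{0\})\setminus S'.
\end{equation}
Indeed, $S\setminus S'\subseteq A\subseteq S\cup\{0\}$, so we need only
check that $A$ misses $S'$. If $y\in A\cap S'$, subtract the
representation of $y$ as an element of $A$ from its representation as an
element of $S'$. Collect terms and discard zero pairs. The terms with
rational $\xi_{p_i}$ are unaffected, so what remains is an admissible
sum with value $0$, contrary to (ii).

For fixed $k$, coefficients, and $m\geq1$, the conditions
\[
 p_i\in K\cap[-m,m]^3,\qquad |p_i-p_j|\geq1/m\ \ (i\neq j),\qquad
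 |a_i-b_i\xi_{p_i}|\geq1/m
\]
define a bounded $\Pi^0_1$ subset of $\R^{3k}$. The same is true if we
add one equation $\xi_{p_i}=r$ with $r\in\Q$. These sets are effectively
compact, uniformly in all the data, and so are their images under the
rational polynomial \eqref{eq:sum}. The images of the first kind have
union $S$, and those of the second kind have union $S'$. Thus $S$ and
$S'$ are lightface $\Sigma^0_2$. By \eqref{eq:difference}, $A$ is a
difference of two $F_\sigma$ sets and is lightface $\Delta^0_3$.

\medskip
\noindent\textit{The lower bound on complexity.}
The dense sets $A$ and $A+1$ are disjoint, so $A$ is not $G_\delta$.
Finally, $X_B$ is $F_\sigma$ whenever $B$ is an $F_\sigma$ group
(compare \cite[Proposition~4.6]{YYZ}). To see this, write $B$ as an
increasing union of compact sets $B_m$. By Baire's theorem, $\xi\in X_B$
if and only if some $B_m+\xi B_m$ contains a nonempty open interval $I$
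with rational endpoints. For fixed $m$ and $I$ this is a closed
condition on $\xi$. Since $\R\setminus\Q$ is not $F_\sigma$, neither is
$A$.
\end{proof}

\section{An application: multipliers of \texorpdfstring{$F_\sigma$}{F-sigma} groups}
\label{sec:application}

Yu \cite[Section~2]{Yu} handles countably many multipliers with one
$F_\sigma$ group by iterating the extension theorem. In dimension zero,
the set $K$ gives the exact answer.

\begin{corollary}\label{cor:multipliers}
A set $D\subseteq\R$ is contained in $X_B$ for some proper $F_\sigma$
subgroup $B$ if and only if $D$ lies in an $F_\sigma$ set of
irrationals. In that case $B$ can be taken to be a $\Q$-vector space of
dimension $\dimH B=0$.
\end{corollary}

\begin{proof}
We have seen that $X_B$ is an $F_\sigma$ set of irrationals when $B$ is
proper and $F_\sigma$. Conversely, let $D'\supseteq D$ be such a set,
and put $B=\spn\{g_p,h_p:p\in K,\ \xi_p\in D'\}$. This is the span of a
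$\sigma$-compact set, it lies in the group $A$ of
Section~\ref{sec:universal}, and $D'\subseteq X_B$ by
Lemma~\ref{lem:closed}(i).
\end{proof}

The irrationals that are not Liouville form an $F_\sigma$ set. Hence
there is a zero-dimensional $F_\sigma$ group $B$ with $B+\xi B=\R$ for
all $\xi$ outside a set of Hausdorff dimension zero. The version with a
Lebesgue-null exceptional set also follows from
Theorem~\ref{thm:universal} and the results of \cite[Section~3]{YYZ} on
$F_\sigma$ subgroups of analytic groups.

\end{document}
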